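\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\IT}{\mathcal I_T}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\textbf{Step #1.}}

\begin{document}
\title[The Einstein-Klein-Gordon system]{The Einstein-Klein-Gordon system:\\
a short proof of the stability of Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

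\section{Introduction}

\subsection{The Einstein-Klein-Gordon system}
A Lorentzian metric $g$ and a real field $\psi$ of unit mass solve the
Einstein-Klein-Gordon system if
\begin{equation}\label{EKG}
R_{\alpha\beta}=\p_\alpha\psi\,\p_\beta\psi+\tfrac12\psi^2g_{\alpha\beta},
\qquad \Box_g\psi=\psi .
\end{equation}
Ionescu and Pausader \cite{IP} proved that the Minkowski solution $(m,0)$ is
globally stable under small perturbations whose metric part decays like
$|x|^{-1+}$, with no prescribed leading term. We give a short proof of their
theorem. It uses energy estimates on the slices $\{t=\mathrm{const}\}$, two
Lorentz vector-fields, and the Strichartz inequality for the flat wave equation.

Let $\mathbf\Gamma_\sigma=g^{\alpha\beta}\p_\alpha g_{\beta\sigma}
-\frac12g^{\alpha\beta}\p_\sigma g_{\alpha\beta}$. The reduced system is the
quasilinear hyperbolic system
\begin{equation}\label{red}
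R_{\alpha\beta}-\tfrac12(\p_\alpha\mathbf\Gamma_\beta+\p_\beta\mathbf\Gamma_\alpha)
=\p_\alpha\psi\,\p_\beta\psi+\tfrac12\psi^2g_{\alpha\beta},
\qquad g^{\alpha\beta}\p_\alpha\p_\beta\psi=\psi .
\end{equation}
Given $(\bar g,\bar k,\psi_0,\psi_1)$ on $\R^3$, we prescribe at $t=0$
\begin{equation}\label{data}
\begin{gathered}
g_{ij}=\bar g_{ij},\quad g_{0j}=0,\quad g_{00}=-1,\quad \psi=\psi_0,\quad
\p_t\psi=\psi_1,\\
\p_tg_{ij}=-2\bar k_{ij},\quad \p_tg_{00}=2\bar g^{ij}\bar k_{ij},\quad
\p_tg_{0l}=\bar g^{ij}\p_i\bar g_{jl}-\tfrac12\bar g^{ij}\p_l\bar g_{ij}.
\end{gathered}
\end{equation}
It is classical \cite{CB} that, if the constraint equations hold, then a
solution of \eqref{red}--\eqref{data} satisfies the wave gauge condition
$\mathbf\Gamma=0$, and therefore solves \eqref{EKG}.

\subsection{The global regularity theorem}
Fix
\[
\delta=10^{-10},\qquad \gamma=\delta/4,\qquad s=1/2-\gamma,\qquad
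(N_0,N_1,N_2)=(32,28,16).
\]

\begin{theorem}\label{main}
There is $\bar\e>0$ with the following property. Assume that
$(\bar g,\bar k,\psi_0,\psi_1)$ satisfies the constraint equations and that,
for some $\e\le\bar\e$,
\begin{equation}\label{small}
\begin{split}
&\sum_{n=0}^2\ \sum_{|\beta'|\le|\beta|\le n}\big\|x^{\beta'}\p_x^\beta
\big(|\nabla|^{1-s}(\bar g_{ij}-\delta_{ij}),\,|\nabla|^{-s}\bar k_{ij}\big)
\big\|_{H^{N_n+1}}\\
&\qquad+\sum_{n=0}^2\ \sum_{|\beta|,|\beta'|\le n}\big\|x^{\beta'}\p_x^\beta
\big(\langle\nabla\rangle\psi_0,\psi_1\big)\big\|_{H^{N_n+1}}\le\e .
\end{split}
\end{equation}

(i) The problem \eqref{red}--\eqref{data} has a unique global solution on
$[0,\infty)\times\R^3$. It satisfies $\mathbf\Gamma=0$ and
\[
\sum_{j\le18}|\p^j(g-m)|\les\e(1+t+|x|)^{-1+10^{-6}},\qquad
\sum_{j\le11}|\p^j\psi|\les\e(1+t+|x|)^{-3/2+10^{-4}} .
\]

(ii) The pair $(g,\psi)$ solves \eqref{EKG}, and every future directed timelike
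or null geodesic is defined for all positive values of its affine parameter.
\end{theorem}

The hypothesis of \cite[Theorem 1.3]{IP} (arXiv numbering) is \eqref{small}
with $n\le3$, and with Sobolev indices $200,30,20,10$ in place of $33,29,17$.
So Theorem \ref{main} contains that theorem. The further results of \cite{IP}
on modified scattering, peeling and the Bondi energy are not considered here.

\subsection{Earlier work}
In vacuum, stability is due to Christodoulou--Klainerman \cite{CK}.
Lindblad--Rodnianski \cite{LR1,LR2} found a proof in wave coordinates. For
weaker decay of the data see Bieri \cite{Bi}, Shen \cite{Sh}, and the concise
recent argument of Luk--Oh--Warnick \cite{LOW}.

For massive fields, LeFloch--Ma \cite{LM1} and Wang \cite{Wa} treated data that
are Schwarzschild outside a compact set. Two proofs are known without this
restriction, each of the length of a book. That of \cite{IP} rests on normal
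forms, paradifferential calculus and renormalized Fourier profiles. That of
LeFloch--Ma \cite{LM2}, which applies to a different class of data, rests on a
Euclidean-hyperboloidal foliation and sharp pointwise estimates for both
fields. None of these tools is used below.

We do borrow several ideas. The weak null structure, and the use of the gauge
condition to improve one component of the metric, come from \cite{LR1,LR2}.
Commutation with Lie derivatives follows Lindblad--Taylor \cite{LT}, and
tangential derivatives are controlled by Alinhac's ghost weight \cite{Al}.
Energy estimates for separate components of the metric appear in Luk--Oh
\cite{LO} and Ghanem \cite{Gh}; see also \cite{HV,Ke}. The ODE along timelike
rays is due to Klainerman \cite{Kl}, and was applied to \eqref{EKG} in
\cite{LM1}. The inequality \eqref{KS} is of Klainerman--Sideris type \cite{KS}.
From \cite{IP} we take the $\dot H^{1/2+\gamma}$ norm for the metric, the use of
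few vector-fields and many derivatives with a hierarchy of growth rates, and the
monotonicity argument for geodesics. Ifrim--Stingo \cite{IS} also work with two
vector-fields, for a model in two dimensions.

\subsection{Main ideas}
After commutation, null forms and cubic terms decay integrably. The other terms
have size $t^{-1}$ times an energy, so a loss of $t^{0+}$ is fatal in any closed
loop of estimates. We deal with them as follows.

(1) \emph{The wave interactions form no closed loop.} Let $H$ be the metric
perturbation and $L=\p_t+\p_r$. Near the light cone, the gauge condition
determines $H_{LL}$ from the exterior region. There, by causality, $H$ equals
the free wave with the same data up to a smaller error. The components of $H$
transversal to $L\otimes L$ are driven only by $H_{LL}$, and the last component
is driven by these. We can therefore afford small losses at each stage, and
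never need the sharp decay rate of the metric.

(2) \emph{The coupling with the massive field is a loop, which we close in
$L^4$.} For a product $Z^I$ of vector-fields, $Z^IH$ is forced by
$\psi\,Z^I\psi$, and $Z^I\psi$ is forced by $Z^IH\,\p^2\psi$. By the
$L^{4/3}\to L^4$ Strichartz inequality, this loop needs only the sharp bound
$\|\psi\|_{L^4}\les\e t^{-3/4}$ and its analogue for derivatives. In $L^4$ the
error in Klainerman's ODE is integrable with just two vector-fields. Terms in
which the two vector-fields fall on different factors turn out to be sublinear
in the top norms.

\subsection{Organization}
Section \ref{S2} contains the bootstrap proposition and the decay estimates, and
Section \ref{S3} the analysis of the nonlinearities. Sections \ref{S4} and
\ref{S5} carry out (1) and (2). Theorem \ref{main} is proved in
Section \ref{S6}.

\section{The main construction and preliminary estimates}\label{S2}

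\subsection{The equations}
Indices are raised and lowered with $m$, and $\Box=-\p_t^2+\Delta$. We use the
Landau--Lifshitz variable $H$, given by
\[
\mu=|\det g|^{1/2},\qquad
\mathfrak g^{\alpha\beta}=\mu g^{\alpha\beta}=m^{\alpha\beta}+H^{\alpha\beta},
\qquad P=\mathfrak g^{\alpha\beta}\p_\alpha\p_\beta .
\]
It is an analytic function of $h=g-m$ with invertible linear part
$-h+\frac12m\operatorname{tr}h$. Thus $\mu$ is an analytic function of $H$.

We quote one algebraic identity, \cite[Proposition 3.1]{LR2}. In wave
coordinates,
\[
g^{\sigma\lambda}\p_\sigma\p_\lambda h_{\alpha\beta}+2R_{\alpha\beta}
=-\mathcal P(\p_\alpha h,\p_\beta h)+Q_{\alpha\beta}+\text{cubic terms},\qquad
\mathcal P(X,Y)=\tfrac12X^{\alpha\beta}Y_{\alpha\beta}
-\tfrac14\operatorname{tr}X\operatorname{tr}Y .
\]
Here $Q$ is a Lorentz covariant combination of the null forms
$\p^\sigma f\p_\sigma f'$ and $\p_\sigma f\p_\lambda f'-\p_\lambda f\p_\sigma f'$
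in the components of $h$, and the cubic terms are quadratic in $\p h$.

Passing from $h$ to $H$ adds only null forms and cubic terms, since $\mathcal P$
is invariant under trace reversal and
$\mathcal P(\p_\sigma h,\p^\sigma h)$ is a null form. Hence
\begin{equation}\label{sys}
\p_\alpha H^{\alpha\beta}=0,\qquad
PH=\mathcal B(H,H)+\mathcal M(\psi,\psi)+\mathcal C,\qquad P\psi=\mu\psi .
\end{equation}
In these equations
\[
\mathcal B^{\alpha\beta}(\phi,\phi')
=\mathcal P(\p^{(\alpha}\phi,\p^{\beta)}\phi')+\text{covariant null forms},
\]
$\mathcal M$ is a covariant bilinear form in $(\psi,\p\psi)$, and $\mathcal C$
is quadratic in $(\p H,\psi,\p\psi)$ with coefficients that are analytic in $H$
and vanish at $H=0$.

\subsection{Notation}
Let $r=|x|$, $\omega=x/r$, $S_r=\{|x|=r\}$, and
\[
q=r-t,\qquad \tau=1+t+r,\qquad \jq=1+|q|,\qquad \jt=1+t .
\]
Let $L_\alpha=\p_\alpha q$, $\phi_{LL}=\phi^{\alpha\beta}L_\alpha L_\beta$, and
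$\bar\p_\alpha=\p_\alpha+L_\alpha\p_t$. On symmetric contravariant tensors,
$\Pi=\Pi(\omega)$ is the Euclidean orthogonal projection whose kernel is spanned
by $L\otimes L$.

The letter $Z$ denotes a rotation $\Omega_{ij}=x_i\p_j-x_j\p_i$ or a boost
$K_j=x_j\p_t+t\p_j$. On tensors it acts as a Lie derivative, which differs from
the componentwise action by a constant matrix. We write $\p^j$ for space-time
derivatives of order $j$, and $\nabla$ for the spatial gradient.

A \emph{field of type $(n,k)$} is $\p^jZ^IH$ (a wave field) or $\p^jZ^I\psi$ (a
Klein-Gordon field), with $|I|\le n$ and $j\le k$. It is \emph{admissible} if
$n\le2$ and $k\le N_n$. Wave fields are divergence free. We set
\[
\begin{array}{llll}
\iota=0,&Df=\p f,&\bar Df=\bar\p f&\text{for wave fields},\\
\iota=1,&Df=(\p f,f),&\bar Df=(\bar\p f,f)&\text{for Klein-Gordon fields},
\end{array}
\]
and $\NN(f,f')=|\bar Df||Df'|+|Df||\bar Df'|$. Let $u=(H,\psi)$. Then
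$|u|_{n,k}$, $|Du|_{n,k}$, $|\Pi\p H|_{n,k}$, and so on, denote the sums of
$|f|$, $|Df|$, $|\Pi\p f|$ over the corresponding fields of type $(n,k)$.

We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm at time $t$. For $T\ge1$ let
$\IT=[(T-1)/2,T]$, and set
\[
\|f\|_{p,T}=\Big(\frac1T\int_{\IT}\|f\|_p^p\,dt\Big)^{1/p},\qquad
\|f\|_X=\|f\|_\infty+\Big(\int_0^\infty\sup_{S_r}|f|^2\,dr\Big)^{1/2}.
\]
Integrals over $[0,T]$ are estimated by summing over dyadic intervals
$\mathcal I_{T'}$ with $T'\le T$.

\subsection{The main bootstrap proposition}
Let
\[
a=25\delta,\qquad b=2000\delta,\qquad \theta=2100\delta .
\]

\begin{proposition}\label{boot}
Let $u$ solve \eqref{sys} on $[0,T^*]$, with $T^*\ge1$. Assume that at $t=0$
\begin{equation}\label{B0}
\sum_{n\le2}\big\||Du|_{n,N_n}\big\|_2+\sum_{|I|\le2}\|\p Z^IH\|_{\dot H^{-s}}
\les\e .
\end{equation}
Assume also that on $[0,T^*]$, for $n\le2$ and $\e_1=A\e$,
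\begin{gather}
\big\||\p H|_{n,N_n}\big\|_2\le\e_1\jt^{a},\qquad
\big\||D\psi|_{n,N_n}\big\|_2\le\e_1\jt^{3^n\theta},\label{B1}\\
\big\||D\psi|_{1,8}\big\|_2\le\e_1\jt^{3a},\qquad
\big\||D\psi|_{2,3}\big\|_2+\sum_{|I|\le2}\|\p Z^IH\|_{\dot H^{-s}}
\le\e_1\jt^{b},\label{B2}\\
|u|_{0,18}+|H|_{1,0}\le\e_1\tau^{-1+\theta}.\label{B3}
\end{gather}
If $A$ is a sufficiently large constant and $\e\le\bar\e(A)$, then
\eqref{B1}--\eqref{B3} hold with $\e_1/2$ in place of $\e_1$.
\end{proposition}

We assume these hypotheses until the end of Section \ref{S5}. Implicit constants
do not depend on $A$ or $T^*$, and we take $\e_1^2\le\e$.

The symbol $\lea$ allows a loss with exponent $C\theta$. In a pointwise bound
the loss is a factor $\tau^{C\theta}$ on the right. In a norm weighted by powers
of $\tau$ or $\jq$, a factor $\tau^{-C\theta}$ is inserted in the norm.
Otherwise the loss is $\jt^{C\theta}$ or $T^{C\theta}$. The exponents in
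\eqref{B1}--\eqref{B3} are at most $9\theta$, and each estimate below multiplies
only a few of them, so $C\le100$ throughout. Thus $C\theta<10^{-4}$, while each
gain used to absorb such a loss has exponent at least $1/40$.

\subsection{Some lemmas}
We use the trace, Sobolev and Hardy inequalities
\begin{equation}\label{trace}
r^{-\gamma}\|\phi\|_{L^2(S_r)}+\|\tau^{-\delta}\phi\|_3\les\|\phi\|_{\dot H^{1-s}},
\qquad \|f\|_{\dot H^{-s}}\les\|r^sf\|_2 .
\end{equation}
The first one, duality, and $\dot H^{s-1}\cap L^2\subset\dot H^{-s}$ give
\begin{equation}\label{prod}
\|f\phi\|_2\les\|\tau^\gamma f\|_X\|\phi\|_{\dot H^{1-s}},\qquad
\|ff'\|_{\dot H^{-s}}\les\|\tau^\gamma f\|_X\|f'\|_2 .
\end{equation}
On unit cubes of $\R^{1+3}$ we have the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|\p^{\le j}f\|_{L^\infty}\les\|f\|_{L^\infty}^{1-j/l}\|\p^{\le l}f\|_{L^\infty}^{j/l}
\quad(j\le l),\qquad
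\|\p^{\le j}f\|_{L^3}\les\|f\|_{L^6}^{1/2}\|\p^{\le2j}f\|_{L^2}^{1/2}.
\end{equation}
They can be summed over cubes, with weights $\tau$ and $\jq$.

Finally, let $(\p_t+i|\nabla|)U=F$ on $[0,T]$, $T\ge1$. The Strichartz
inequality \cite{St} states that
\begin{equation}\label{str}
\big\||\nabla|^{-1}U\big\|_{L^4_{t,x}}+\|U\|_{L^\infty_t\dot H^{-1/2}}
\les\|U(0)\|_{\dot H^{-1/2}}+\|F\|_{L^{4/3}_{t,x}}.
\end{equation}
Apply it to free waves at frequencies $\ge1/T$, and use
$\dot H^{3/4}\subset L^4$ at lower frequencies. By Duhamel's formula,
\begin{equation}\label{str2}
\big\||\nabla|^{-1}U\big\|_{L^4_{t,x}}
\les T^\gamma\big(\|U(0)\|_{\dot H^{-s}}+\|F\|_{L^1_t\dot H^{-s}}\big).
\end{equation}

\begin{lemma}\label{alg}
If $\phi,\phi'$ are symmetric and divergence free, then
\begin{gather}
|L_\alpha\p\phi^{\alpha\beta}|\les|\bar\p\phi|,\qquad
|\p\phi^{\alpha\beta}\,\p_\alpha f|\les\NN(\phi,f),\label{alg1}\\
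\phi^{\alpha\beta}\p_\alpha\p_\beta f=\phi_{LL}\p_t^2f+O(|\phi||\bar\p\p f|),
\label{alg2}\\
\mathcal B(\phi,\phi')=\mathcal P(\Pi\p_t\phi,\Pi\p_t\phi')\,L\otimes L
+O(\NN(\phi,\phi')).\label{alg3}
\end{gather}
\end{lemma}

\begin{proof}
Substitute $\p_\alpha=-L_\alpha\p_t+\bar\p_\alpha$ everywhere. The divergence
condition becomes $L_\alpha\p_t\phi^{\alpha\beta}=\bar\p_\alpha\phi^{\alpha\beta}$,
which gives \eqref{alg1}, and \eqref{alg2} is immediate. For \eqref{alg3}, note
that null forms are $O(\NN)$ and that $\mathcal P(L\otimes L,Y)=Y_{LL}/2$, and
use \eqref{alg1}.
\end{proof}

\begin{lemma}\label{sph}
For $r\ge1$,
\begin{equation}\label{sph1}
\sup_{S_r}|f|\les r^{-1+\delta}
\|\nabla^{\le2}\Omega^{\le1}f\|_{L^2(r\le|y|\le r+1)} .
\end{equation}
Consequently, for $0\le\sigma\le1$,
\begin{equation}\label{sph2}
\|\tau^{1-\delta}\jq^\sigma f\|_X\les\|\jq^\sigma\nabla^{\le2}\Omega^{\le1}f\|_2
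+\jt^{1+\sigma}\|\nabla\nabla^{\le2}f\|_{L^2(r\le3t/4)} .
\end{equation}
The last term is not needed if the left side is restricted to $r\ge t/2$.
\end{lemma}

\begin{proof}
Let $p=2/\delta$, and use $W^{1,p}\subset L^\infty$ on the shell. For
$f'=\nabla^{\le1}f$, the embeddings $H^1(\mathbb S^2)\subset L^p(\mathbb S^2)$
and $H^1(0,1)\subset L^\infty(0,1)$ give
\[
\|f'\|_{L^p(\mathrm{shell})}\les r^{2/p}\sup_{r\le r'\le r+1}
\|\Omega^{\le1}f'(r'\cdot)\|_{L^2(\mathbb S^2)}
\les r^{2/p-1}\|\nabla^{\le1}\Omega^{\le1}f'\|_{L^2(\mathrm{shell})}.
\]
This proves \eqref{sph1}. With $H^2\subset L^\infty$ near the origin, it gives
\eqref{sph2} where $r\ge t/2$ or $t\le10$. In the remaining region use
$|\Omega f|\les r|\nabla f|$ and the Hardy inequality
\[
\|\langle r\rangle^{-1}f\|_{L^2(r\le t/2+2)}
\les\|\nabla f\|_{L^2(r\le3t/4)}+t^{-1}\|f\|_{L^2(r\le3t/4)}.\qedhere
\]
\end{proof}

Let $\nu=(1,-x/t)$, $\tilde\nu=(-t/r,\omega)$ and $\kappa=1-r^2/t^2$. We have
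$\p_\alpha=\nu_\alpha\p_t+O(t^{-1}Z)$ for $r\le2t$, and
$\p_\alpha=\tilde\nu_\alpha\p_r+O(r^{-1}Z)$ for $r\ge t/2$. Therefore, up to
errors $O((t+r)^{-1}|\p Z^{\le1}f|)$,
\begin{equation}\label{second}
\begin{aligned}
\p_\alpha\p_\beta f&=\nu_\alpha\nu_\beta f_{tt},&\Box f&=-\kappa f_{tt}
&&(r\le2t),\\
\p_\alpha\p_\beta f&=\tilde\nu_\alpha\tilde\nu_\beta f_{rr},&
\Box f&=(1-t^2/r^2)f_{rr}&&(r\ge t/2).
\end{aligned}
\end{equation}
In the first line the errors are $t^{-1}\p Z^{\le1}f$ times smooth functions of
$x/t$. In particular,
\begin{equation}\label{KS}
|q||\p^2f|\les|\p Z^{\le1}f|+\tau|\Box f| .
\end{equation}

\begin{lemma}\label{inner}
If $t\ge1$ and $f\in\dot H^{1-s}$, then
\[
\|f\|_{L^\infty(r\le t/2)}\les t^{-1+\gamma}\|\p Z^{\le1}f\|_{\dot H^{-s}}
+t^{1/2}\|\Box f\|_{L^2(r\le3t/4)} .
\]
\end{lemma}

\begin{proof}
Let $\chi(x/t)$ be a cutoff equal to $1$ for $r\le t/2$ and supported in
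$r\le3t/4$. By \eqref{second}, $\nabla^2(\chi f)$ is a sum of the terms
$t^{-1}\p Z^{\le1}f$, $\Box f$ and $t^{-2}f$, multiplied by smooth functions of
$x/t$ supported in $r\le3t/4$. By scaling, such multipliers are uniformly
bounded on $\dot H^{-s}$. Moreover
$\|f\|_{L^2(r\le t)}\les t^{1-s}\|f\|_{\dot H^{1-s}}$. With \eqref{trace} this
gives
\[
\|\chi f\|_{\dot H^{2-s}}\les t^{-1}\|\p Z^{\le1}f\|_{\dot H^{-s}}
+t^s\|\Box f\|_{L^2(r\le3t/4)} .
\]
Since $\dot H^{2-s}\subset\dot C^\gamma$, we have
$\|\chi f\|_\infty\les t^\gamma\|\chi f\|_{\dot H^{2-s}}$, and the lemma follows.
\end{proof}

The next lemma gives Klein-Gordon decay at a fixed time.

\begin{lemma}\label{KGlem}
Let $\EE_k=\sum_{j\le k}\big(\tau^{-1}|DZ^{\le1}\p^jf|+|(\Box-1)\p^jf|\big)$,
where $Df=(\p f,f)$. For $0\le\sigma\le1$,
\begin{gather*}
\|\tau^\sigma f\|_{L^2(r\ge t)}\les\|\tau^\sigma\EE_0\|_2,\qquad
\|\tau^\sigma f\|_6\les\|\tau^\sigma\EE_2\|_2,\\
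\|f\|_{L^\infty(r\le t)}\les\|\EE_2\|_2^{1/2}\|\EE_2\|_6^{1/2}+\|\EE_0\|_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
Where $\tau\les1$ we have $|f|\les\EE_0$, so we may ignore that region.

\step1 For $r\ge t$, \eqref{second} gives $f-(1-t^2/r^2)f_{rr}=O(\EE_0)$.
Multiply by $w^2f$, where $w=\min(r,R)^\sigma$ is cut off to $r\ge1$, and
integrate by parts over $r\ge t$. There is no boundary term, because
$1-t^2/r^2$ vanishes at $r=t$. The term $w^2(1-t^2/r^2)f_r^2$ has the favorable
sign, and $\tau^{-1}|f_r|\le\EE_0$. Letting $R\to\infty$ proves the first bound.
Applied to $\nabla^{\le1}f$, it also gives the $L^6$ bound on $r\ge t$.

\step2 For $r\le t$, \eqref{second} gives $f+\kappa f_{tt}=O(\EE_0)$. Let
$V=(\kappa f,\kappa^{3/2}f_t)$, extended by zero to $r>t$. Then
\[
\p_jV=\nu_j\,(\kappa f_t,-\kappa^{1/2}f)+O(\EE_0),
\]
and the main term is orthogonal to $V$. Hence $|\nabla|V||\les\EE_0$. The Sobolev
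inequalities for $|V|$ give
\[
\|\kappa f\|_{L^6(r\le t)}\les\|\EE_0\|_{L^2(r\le t)},\qquad
\|\kappa f\|_{L^\infty(r\le t)}\les\|\EE_0\|_2^{1/2}\|\EE_0\|_6^{1/2}.
\]
Apply these bounds to $f_{tt}$. To conclude, use
$|f|\les\kappa|f_{tt}|+\EE_0$ and $|\nabla\EE_0|\les\EE_1$.
\end{proof}

\begin{lemma}\label{energy}
Let $Pf-\iota\mu f=F$. Let $W(q,\omega)$ be a Lipschitz symmetric matrix acting
on the components of $f$, with $0\le W\le1$ and $\p_qW\ge0$. Then, on any
interval $[t_1,t_2]\subset[0,T^*]$,
\begin{multline*}
\sup_t\|W^{1/2}Df\|_2^2+\iint\bar Df\cdot(\p_qW)\bar Df
\les\|W^{1/2}Df(t_1)\|_2^2\\
+\Big(\int\big(\|W^{1/2}F\|_2+\|\NN(H,f)\|_2\big)dt\Big)^2
+\iint\Big(|H||\p W||Df|^2+\frac{|\p_\omega W|}{r}|\bar Df||Df|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Define
\[
J^\alpha[W]=\mathfrak g^{\alpha\beta}\p_\beta f\cdot Wf_t
-\tfrac12\delta^\alpha_0\big(\mathfrak g^{\beta\sigma}\p_\beta f\cdot W\p_\sigma f
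+\iota\mu f\cdot Wf\big).
\]
Then $-J^0[W]\approx|W^{1/2}Df|^2$. Since $\p_\alpha\mathfrak g^{\alpha\beta}=0$,
\[
\p_\alpha\big(J^\alpha[W]\big)=F\cdot Wf_t
-\tfrac12\p_tH^{\beta\sigma}\p_\beta f\cdot W\p_\sigma f
-\tfrac12\iota\,\p_t\mu\,f\cdot Wf+J^\alpha[\p_\alpha W].
\]
By \eqref{alg1}, the two middle terms are $O(\NN(H,f)|W^{1/2}Df|)$. In the last
term, the part $L_\alpha\p_qW$ of $\p_\alpha W$ contributes
$\frac12\bar Df\cdot(\p_qW)\bar Df$, and the angular part contributes
$O(r^{-1}|\p_\omega W||\bar Df||Df|)$. Both statements hold up to
$O(|H||\p W||Df|^2)$. Integration proves the lemma.
\end{proof}

\subsection{Decay estimates}

\begin{proposition}\label{decay}
For $n\in\{0,1\}$, the Klein-Gordon field satisfies
\begin{gather}
\big\|\tau|\psi|_{n,N_{n+1}}\big\|_{L^2(r\ge t)}
+\big\|\tau|\psi|_{n,N_{n+1}-2}\big\|_6
+\big\|\tau|\psi|_{n,N_{n+1}-3}\big\|_\infty\lea\e_1,\label{K1}\\
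(\tau^{3/2}+\one_{r\ge t}\tau^2)|\psi|_{0,11}+\tau^{5/4}|\psi|_{0,18}\lea\e_1,
\qquad \big\|\tau^{1/2}|\psi|_{n,N_{n+1}+1}\big\|_{3,T}\lea\e_1,\label{K2}\\
\big\||\psi|_{1,1}\big\|_6\les\e_1\jt^{-1+\theta+3a},\qquad
\big\|\tau^\delta|\psi|_{0,18}\big\|_6\les\e_1\jt^{-1+5\theta}.\label{K3}
\end{gather}
The metric satisfies
\begin{gather}
\big\|\jq|\p^2H|_{n,N_{n+1}}\big\|_2+\big\|\jq^{1/4}|\p H|_{n,N_{n+1}}\big\|_2
+\big\|\tau|\p H|_{n,N_{n+1}-2}\big\|_X\lea\e_1,\label{W1}\\
\big\|\tau\jq^{1/4}|\p H|_{0,17}\big\|_X\lea\e_1 .\label{W2}
\end{gather}
\end{proposition}

\begin{proof}
\step1 Let $f$ have type $(n,k)$, with $n\le1$ and $k\le N_{n+1}$. By
\eqref{sys}, $(\Box-\iota)f$ is a sum of products of at least two fields, of
total type $(n,k+2)$, with bounded coefficients. At least one factor is a
component of some $Df'$. We can choose this factor so that \eqref{B3} applies to
all the others. Indeed, if $n=0$ then at most one factor has more than $18$
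derivatives. If $n=1$, the factors without $Z$ have at most $18$ derivatives,
and the factor with $Z$ is either $ZH$ or a component of some $Df'$. Hence
\begin{equation}\label{flat}
\|\tau^{1-\theta}(\Box-\iota)f\|_2\les\e_1^2\jt^{3\theta}.
\end{equation}
For Klein-Gordon fields of type $(1,3)$, \eqref{B2} allows us to replace
$3\theta$ by $3a$.

\step2 The bounds \eqref{K1} and \eqref{K3} follow from \eqref{flat},
Lemma \ref{KGlem}, and the embedding $W^{1,6}\subset L^\infty$.

Now let $f$ be a Klein-Gordon field of type $(0,11)$. By \eqref{B3},
\[
\EE_2\les\tau^{-1}|\psi|_{1,14}+\tau^{-1+\theta}|\psi|_{0,15},\qquad
\EE_0\les\tau^{-1}|\psi|_{1,12}+\tau^{-1+\theta}|\psi|_{0,13}.
\]
By \eqref{K1}, $\|\EE_2\|_6+\|\EE_0\|_\infty\lea\e_1\jt^{-2}$. So
Lemma \ref{KGlem} gives $|f|\lea\e_1\tau^{-3/2}$ for $r\le t$. For $r\ge t$,
\eqref{sph1} and \eqref{K1} give $|f|\lea\e_1\tau^{-2}$.

Interpolation with $|\psi|_{0,25}\lea\e_1\tau^{-1}$, by \eqref{GN}, gives the
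bound on $|\psi|_{0,18}$. The $L^3$ bound follows from \eqref{GN} with $j=3$,
\eqref{K1} and \eqref{B1}, since $N_{n+1}+3\le N_n$.

\step3 The first bound in \eqref{W1} follows from \eqref{KS} and \eqref{flat}.
It implies the second one, except for the functions $f=\p Z^IH$ with $|I|\le1$.
For these, let $\varphi_\ell$ be a mollifier at scale $\ell=\rho^{2/3}$, where
$\rho$ is large. Then
\[
\|f\|_{L^2(\rho\le|q|\le2\rho)}
\les\ell\|\nabla f\|_{L^2(\rho/2\le|q|\le3\rho)}+\|f*\varphi_\ell\|_2,\qquad
\|f*\varphi_\ell\|_2\les\ell^{-s}\|f\|_{\dot H^{-s}} .
\]
The right side is at most $C\e_1(t+\rho)^{C\theta}\rho^{-1/3}$, and we sum over
dyadic $\rho$. The third bound follows from the first and from \eqref{sph2} with
$\sigma=0$.

\step4 For wave fields $f$ of type $(0,14)$ we have $|\Box f|\lea\e_1\tau^{-2}$.
So \eqref{KS} and \eqref{W1} give $|\p^2f|\lea\e_1\tau^{-1}\jq^{-1}$. We
interpolate with $|\p H|_{0,26}\lea\e_1\tau^{-1}$, using \eqref{GN} with $j=2$
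and $l=8$, and obtain
\[
|\p^2H|_{0,16}\lea\e_1\tau^{-1}\jq^{-3/4}.
\]
This proves \eqref{W2} for derivatives of order at least two.

For $\p H$ itself we use \eqref{sph2} with $\sigma=1/4$. The first term on its
right side is controlled by \eqref{W1}. For the second term, in $r\le3t/4$,
\eqref{KS}, \eqref{sys} and \eqref{K2} give
\[
|\p^2H|_{0,2}\lea\jt^{-1}|\p H|_{1,3}+\jt^{-3/2}|D\psi|_{0,2}.
\]
By \eqref{W1}, the $L^2(r\le3t/4)$ norm of this expression is
$\lea\e_1\jt^{-5/4}$.
\end{proof}

\section{The nonlinearities}\label{S3}

\subsection{Product estimates}
Two fields of types $(n_1,k_1)$ and $(n_2,k_2)$ form an \emph{admissible pair}
if $n=n_1+n_2\le2$ and $k_1+k_2\le N_n$. Inspection of the values of $N_n$ shows
that, after relabeling, an admissible pair $(f,f')$ satisfies one of the
following conditions:
\begin{itemize}
\item[(A)] $f$ has type $(0,17)$;
\item[(B)] $f$ has type $(1,12)$, and $f'$ has type $(n',N_{n'+1})$ for some
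$n'\le1$.
\end{itemize}
We call fields of type $(0,17)$ or $(1,12)$ \emph{low}. By
Proposition \ref{decay}, low fields satisfy $|Df|\lea\e_1\tau^{-1}$.

A \emph{cubic term} is a bounded function times a product of at least three
factors $Z^JH$ or $Df$, at least one of the second kind. We require that the
product contain $n\le2$ vector-fields $Z$, and that the fields $f$ contain at
most $N_n$ derivatives in total.

\begin{lemma}\label{products}
For admissible pairs $(f,f')$ and cubic terms $\mathcal C$,
\begin{gather}
\big\|\tau\jq^{1/4}|Df||Df'|\big\|_{2,T}\lea\e_1^2,\qquad
\|\tau^2\mathcal C\|_2\lea\e_1^3,\label{P1}\\
\big\|\tau\jq^{1/4}|H|_{2,0}|\p H|_{0,17}\big\|_2
+\big\|\tau|H|_{2,0}|\psi|_{0,18}\big\|_2\lea\e_1^2 .\label{P2}
\end{gather}
If $f$ and $f'$ are both Klein-Gordon fields, the weight $\tau\jq^{1/4}$ in
\eqref{P1} can be replaced by $\tau^{5/4}$.
\end{lemma}

\begin{proof}
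In case (A), use \eqref{W2} or \eqref{K2} for $f$, and \eqref{B1} for $f'$. In
case (B), if $f'$ is a wave field, use the pointwise bound for $f$ and
\eqref{W1} for $f'$.

If $f'$ is a Klein-Gordon field in case (B), use the $L^3$ bound in \eqref{K2}
for $f'$ and an $L^6$ bound for $f$. That bound is $\|\tau Df\|_6\lea\e_1$ for
Klein-Gordon fields. For wave fields it is
$\|\tau^{2/3}\jq^{1/12}Df\|_6\lea\e_1$, by interpolation in \eqref{W1}. This
proves the bounds for pairs.

The first part of \eqref{P2} follows from \eqref{prod}, \eqref{B2} and
\eqref{W2}. The second follows from the $L^3$ bound in \eqref{trace} and the
$L^6$ bound in \eqref{K1}.

In a cubic term, all factors except at most one are pointwise
$\lea\e_1\tau^{-1}$. If the exceptional factor is $Z^JH$ with $|J|=2$, we group
it with a factor $Df$ and use \eqref{P2}. Otherwise we place a factor $Df$, the
exceptional one if there is one, in $L^2$.
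\end{proof}

\subsection{The main decomposition}
Let $f=\p^kZ^IH$ or $f=\p^kZ^I\psi$, with $|I|=n\le2$ and $k\le N_n$. We commute
\eqref{sys}, using covariance. If a translation falls on the coefficient $H$ of
$P$, or on $\mu$, the resulting quadratic term is $O(\NN(f_1,f_2))$ for an
admissible pair, by \eqref{alg1}. Thus
\begin{align}
Pf&=\sum\mathcal B(f_1,f_2)
-\sum_{J+J'=I,\ |J|\ge1}(Z^JH)^{\alpha\beta}\p_\alpha\p_\beta\p^kZ^{J'}H+F'
&&(\iota=0),\label{comH}\\
|Pf-\mu f|&\les\sum_{1\le j\le n}|H|_{j,0}|\psi|_{n-j,k+2}+|F'|
&&(\iota=1).\label{comK}
\end{align}
Here $(f_1,f_2)$ are admissible pairs. The remainder $F'$ is bounded by a sum of
cubic terms, terms $\NN(f_1,f_2)$, and terms $|Df_1||Df_2|$ with two
Klein-Gordon fields.

Lemma \ref{products} and \eqref{B3} show that
$\|\tau(Pf-\iota\mu f)\|_{2,T}\lea\e_1^2$. Apply Lemma \ref{energy} on $[0,T]$,
with a scalar weight $W(q)$ that increases linearly from $0$ to $1$ on
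$|q|\le4\rho$. Since $|H|+|\p H|\lea\e_1\tau^{-1}$, we obtain
\begin{equation}\label{ghost}
\big\||\bar Du|_{n,N_n}\big\|_{L^2(t\le T,\ |q|\le4\rho)}\lea\e_1\rho^{1/2}
\qquad\text{for all }\rho\ge1 .
\end{equation}

Let $\rho_T=T^{1/10}$. Let $\chi_T$ be the indicator function of
$\{|q|\le\rho_T\}$ if $T\ge10^{10}$, and let $\chi_T=0$ otherwise. We call a term
$F$ \emph{negligible} if $\|F\|_{2,T}\les\e_1^2T^{-1-1/50}$ for all $T$. The
total contribution of such a term to $L^1_tL^2_x$ is $O(\e_1^2)$.

\begin{proposition}\label{decomp}
For admissible pairs, $\NN(f_1,f_2)$ is negligible, and so is $F'$. On $\IT$, up
to negligible terms, \eqref{comH} becomes
\begin{equation}\label{mainH}
Pf=\chi_T\sum\mathcal P(\Pi\p_tf_1,\Pi\p_tf_2)\,L\otimes L-\chi_T\mathcal L_f,
\qquad
\mathcal L_f=\sum_{J+J'=I,\ |J|\ge1}(Z^JH)_{LL}\,\p_t^2\p^kZ^{J'}H .
\end{equation}
\end{proposition}

\begin{proof}
Cubic terms and products of two Klein-Gordon fields are negligible by
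Lemma \ref{products}. Where $\chi_T=0$, the terms $\NN$, $\mathcal B$ and the
second sum in \eqref{comH} gain a factor $\rho_T^{-1/4}=T^{-1/40}$. This follows
from \eqref{P1}, from \eqref{P2} when $|J|=2$, and from \eqref{B3} and
\eqref{W1} when $|J|=1$.

Where $\chi_T=1$ we use \eqref{alg2} and \eqref{alg3}. It remains to bound
$\chi_T\NN(f_1,f_2)$ and $\chi_T|Z^JH||\bar\p f''|$, where $f''$ has type
$(n-|J|,N_n+1)$. By \eqref{ghost}, every admissible field $f'$ satisfies
\begin{equation}\label{g1}
\|\chi_T\bar Df'\|_{2,T}\lea\e_1(\rho_T/T)^{1/2}.
\end{equation}
The commutators $[\Omega,\bar\p]$ are combinations of $\bar\p$, and
$[\nabla,\bar\p]=O(r^{-1})\p_t$. So \eqref{sph1} and \eqref{ghost} give, for low
fields $f'$,
\begin{equation}\label{g2}
\Big(\frac1T\int_{\IT}\|\chi_T\bar Df'\|_X^2\,dt\Big)^{1/2}
\lea\e_1T^{-1}(\rho_T/T)^{1/2}.
\end{equation}

We use \eqref{g1} if the factor without a bar is $Df'$ with $f'$ low, or is
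$Z^JH$ with $|J|=1$. In all other cases the barred field is low. We then use
\eqref{g2}, together with \eqref{B1} or \eqref{prod}. The result is always
$\lea\e_1^2T^{-3/2+1/20}$.
\end{proof}

\subsection{The low frequencies of the metric}
Let $\phi=Z^IH$ with $|I|\le2$. Since $H$ is divergence free, \eqref{sys} gives
\[
\Box\phi=-\p_\alpha G^\alpha+R+M,
\]
where, with sums over $J+J'=I$,
\begin{gather*}
G^\alpha=\sum(Z^JH)^{\alpha\beta}\p_\beta Z^{J'}H,\qquad
M=\sum\mathcal M(Z^J\psi,Z^{J'}\psi),\\
R=\sum\mathcal B(Z^JH,Z^{J'}H)+\text{cubic terms}.
\end{gather*}
The variable $U=\p_t\phi-G^0-i|\nabla|\phi$ satisfies
\[
(\p_t+i|\nabla|)U=(\p_jG^j-i|\nabla|G^0)-R-M .
\]
We write $U=U_0+U_G+U_R+U_M$. Here $U_0$ is the free solution with data $U(0)$,
and the other three terms are the Duhamel integrals of the three sources. Set
$\phi_*=-|\nabla|^{-1}\operatorname{Im}U_*$. Then
$\phi=\phi_0+\phi_G+\phi_R+\phi_M$, and $\phi_R+\phi_M$ is the solution of
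$\Box\phi'=R+M$ with zero data.

\begin{lemma}\label{low}
We have
\begin{gather}
\|G\|_{\dot H^{-s}}\les\e_1^2,\qquad\|U_0\|_{\dot H^{-s}}\les\e,\qquad
\|U_G\|_{\dot H^{-1}}\les\e_1^2\jt^{\theta+a},\label{L1}\\
\|R\|_{\dot H^{-s}}\les\e_1^2\jt^{-1+2a+2\delta},\qquad
\|\one_{q\ge\rho}(R+M)\|_{\dot H^{-s}}\lea\e_1^2\jt^{-1}\rho^{-1/4}
\quad(\rho\ge1).\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{sph} and \eqref{B1},
\begin{equation}\label{Xs}
\big\|\one_{r\ge t/2}\,\tau^\gamma|\p H|_{1,0}\big\|_X\les\e_1\jt^{-1+a+2\delta}.
\end{equation}
By \eqref{W2}, the same bound holds for $\p H$ on $r\le t/2$. We estimate the
terms of $G$ by \eqref{B3} when $|J|\le1$, and by \eqref{prod} when $|J|=2$.
This gives $\|G\|_2\les\e_1^2\jt^{-1+\theta+a}$. Moreover
$\|\tau G\|_2\lea\e_1^2$, by \eqref{P2}. Now \eqref{L1} follows from
\eqref{trace}, \eqref{B0} and Duhamel's formula.

By \eqref{P1}, the cubic terms satisfy $\|\tau^2\mathcal C\|_2\lea\e_1^3$. By
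\eqref{K1} and \eqref{K2}, $\|\tau^2M\|_{L^2(r\ge t)}\lea\e_1^2$. In view of the
Hardy inequality in \eqref{trace}, these terms are acceptable in \eqref{L2}.

For the quadratic terms of $R$ we use \eqref{prod}. If one factor is $\p H$, we
apply \eqref{W2} to it. Otherwise both factors are of the form $\p ZH$, and we
apply the last two bounds in \eqref{W1}. In either case, for $\rho\ge0$,
\[
\|\one_{|q|\ge\rho}\,\mathcal B(Z^JH,Z^{J'}H)\|_{\dot H^{-s}}
\lea\e_1^2\jt^{-1}(1+\rho)^{-1/4}.
\]
This proves the second bound in \eqref{L2}, and it controls the contribution of
$r\le t/2$ to the first. For $r\ge t/2$ use \eqref{prod} and \eqref{Xs}.
\end{proof}

\section{Improved energy estimates for the metric}\label{S4}

\subsection{The component $H_{LL}$}
The point of the next lemma is that its right side involves none of the
bootstrap exponents.

\begin{lemma}\label{LL}
Let $T\ge10^{10}$, $\rho=\rho_T$, and
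\[
\Lambda(t)=\sum_{|J|\le2}\sup_{|q|\le2\rho}\|(Z^JH)_{LL}\|_{L^2(S_r)}
+T^{1-\delta}\sum_{|J|\le1}\|\chi_T(Z^JH)_{LL}\|_\infty .
\]
Then $T^{-1}\int_{\IT}\Lambda\,dt\les\e_1T^\gamma$.
\end{lemma}

\begin{proof}
Let $\phi=Z^JH$ with $|J|\le2$. The backward light cone of a point in
$\{q\ge\rho\}$ is contained in $\{q\ge\rho\}$. So in this region
$\phi_R+\phi_M$ coincides with the solution $\phi'$ of
$\Box\phi'=\one_{q\ge\rho}(R+M)$ with zero data. By \eqref{L2},
$\|\phi'\|_{\dot H^{1-s}}\lea\e_1^2\rho^{-1/4}$ for $t\le T$.

We apply the trace inequality to $\phi_0$ and $\phi'$, and the $L^2$ bound in
\eqref{L1} to $\phi_G$. For $t\in\IT$ this gives
\[
\rho^{-1/2}\|\phi\|_{L^2(\rho\le q\le2\rho)}
\les\e T^\gamma+\e_1^2T^{C\theta}\rho^{-1/4}\les\e T^\gamma .
\]
By \eqref{alg1}, $|\p_r(\phi_{LL})|\les|\bar\p\phi|$. Integrating in $r$, we
obtain
\[
\sup_{|q|\le2\rho}\|\phi_{LL}\|_{L^2(S_r)}
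\les\e T^\gamma+\rho^{1/2}\|\bar\p\phi\|_{L^2(|q|\le2\rho)} .
\]
By \eqref{ghost}, the time average of the last term is
$\lea\e_1\rho T^{-1/2}$. This bounds the first sum in $\Lambda$.

For the second sum we apply \eqref{sph1} to $\phi_{LL}$, now with $|J|\le1$.
Since $\Omega(\phi_{LL})=(\Omega\phi)_{LL}$, the terms without $\nabla$ are
bounded by the first sum. By \eqref{alg1}, the terms with $\nabla$ are
$O(|\bar\p H|_{2,1}+r^{-1}|H|_{2,1})$. By \eqref{ghost}, \eqref{B1} and
\eqref{trace}, their $L^2$ norms on unit shells contribute
$\lea\e_1(\rho/T)^{1/2}$ to the time average.
\end{proof}

\subsection{The energy of the good components}
Define
\[
\mathcal G_n(T)=\e_1+\sup_{t\in\IT}\big\||\Pi\p H|_{n,N_n}\big\|_{L^2(|q|\le2\rho_T)},
\qquad
E_n(T)=\sup_{t\le T}\big\||\p H|_{n,N_n}\big\|_2,
\]
and $\mathcal G_{-1}=E_{-1}=0$. The projection $\Pi$ commutes with the Lie
derivatives $\Omega$, and $\nabla\Pi=O(1/r)$. So, for $t\in\IT$, \eqref{sph1}
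gives
\begin{equation}\label{PiX}
\big\|\chi_T|\Pi\p H|_{0,17}\big\|_X\les T^{-1+\delta}\mathcal G_1(T),\qquad
\big\|\chi_T|\Pi\p H|_{1,12}\big\|_X\les T^{-1+\delta}\mathcal G_2(T).
\end{equation}

Consider the sum $\mathcal L_f$ in \eqref{mainH}. When $|J|=1$, we place
$(Z^JH)_{LL}$ in $L^\infty$ and the other factor in $L^2$. When $|J|=2$, we use
the norms on spheres for $(Z^JH)_{LL}$ and the $X$ norm for the other factor.
Lemma \ref{LL} then gives
\begin{equation}\label{long}
\int_{\IT}\|\chi_T\Pi\mathcal L_f\|_2\,dt\les\e_1T^{2\delta}\mathcal G_{n-1}(T),
\qquad
\int_{\IT}\|\chi_T\mathcal L_f\|_2\,dt\les\e_1T^{2\delta}E_{n-1}(T).
\end{equation}

\begin{lemma}\label{good}
For $n\le2$ we have $\mathcal G_n(T)\les\e_1T^{(5+2n)\delta}$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. By \eqref{B1} we may assume $T\ge10^{10}$. Let
$\rho=\rho_T$. Let $w$ be a smooth nondecreasing function, equal to $0$ on
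$(-\infty,0]$ and to $1$ on $[1,\infty)$. For a wave field $f$ of type
$(n,N_n)$, we apply Lemma \ref{energy} on $[\rho^2,T]$ with
\[
W=w(q/\rho+4)\,\Pi+w(q/\rho-2)\,(1-\Pi).
\]
This weight equals $\Pi$ for $|q|\le2\rho$, and is locally constant for
$|q|\ge4\rho$.

By \eqref{B1}, the initial term satisfies
$\|\p f(\rho^2)\|_2\les\e_1T^{a/5}=\e_1T^{5\delta}$.

On $|q|\le4\rho$ we have $r\approx t$ and $|\p W|\les\rho^{-1}$. So, by
\eqref{B1}, \eqref{B3} and \eqref{ghost}, the last integral in
Lemma \ref{energy} is
\[
\lea\e_1^3\rho^{-1}+\e_1^2\rho^{1/2}\Big(\int_{\rho^2}^\infty t^{-2}dt\Big)^{1/2}
\les\e_1^2\rho^{-1/2}.
\]

The term $\NN(H,f)$ is negligible. On each interval $\mathcal I_{T'}$ with
$T'\le T$ we use \eqref{mainH}. We have $W=\Pi$ on the support of $\chi_{T'}$,
and $\Pi$ annihilates $L\otimes L$. So only $\Pi\mathcal L_f$ remains. By
\eqref{long} and the induction hypothesis, it contributes
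$O(\e_1^2T^{(5+2n)\delta})$.
\end{proof}

\subsection{The full energy}

\begin{proposition}\label{Hen}
For $n\le2$ we have $E_n(T)\les\e T^{(19+2n)\delta}\le\e T^a$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{energy} on $[0,T]$ with $W=1$, and use
Proposition \ref{decomp}. Every admissible pair contains a low field. So
\eqref{PiX} and Lemma \ref{good} give
\[
\int_{\IT}\big\|\chi_T|\Pi\p f_1||\Pi\p f_2|\big\|_2\,dt\les\e_1^2T^{19\delta}.
\]
With \eqref{B0} and \eqref{long}, we obtain
\[
E_n(T)\les\e+\e_1^2T^{19\delta}+\e_1T^{2\delta}E_{n-1}(T).
\]
The proposition follows by induction on $n$.
\end{proof}

\section{Improved bounds for the Klein-Gordon field and the low frequencies}
\label{S5}

\subsection{Sharp decay in $L^4$}

\begin{proposition}\label{sharp}
We have $\big\||\psi|_{0,10}\big\|_4\les\e_1\jt^{-3/4}$.
\end{proposition}

\begin{proof}
Let $f=\p^k\psi$ with $k\le10$, and assume $t\ge1$. By \eqref{K2}, the region
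$r\ge t$ contributes $\lea\e_1t^{-5/4}$. The region $0\le\kappa\le t^{-1/10}$ has
volume $O(t^{3-1/10})$, so it contributes $\lea\e_1t^{-3/4-1/40}$. It remains to
consider the region $\kappa\ge t^{-1/10}$.

\step1 We use the coordinates $(t,v)$ with $v=x/t$, in which $\kappa=1-|v|^2$. A
prime denotes the derivative $\p_t+v\cdot\nabla$ at fixed $v$. Then
\[
\Box f=-\kappa^{-1}(f''+3t^{-1}f')
+(\kappa t^2)^{-1}\Big(\sum_jK_j^2-\sum_{i<j}\Omega_{ij}^2\Big)f .
\]
By \eqref{second}, $f''=\kappa^2f_{tt}+O(t^{-1}|\p Z^{\le1}f|)$. Hence
\[
H^{\alpha\beta}\p_\alpha\p_\beta f=\kappa^{-2}H^{\alpha\beta}\nu_\alpha\nu_\beta f''
+O\big(\kappa^{-2}t^{-1}|H||\p Z^{\le1}f|\big).
\]
By Proposition \ref{decay} we have $|\p Z^{\le1}f|\lea\e_1t^{-1}$. Since
$\jq\gtrsim\kappa t$, we also have
\[
|Pf-\mu f|\les|\p H|_{0,9}|\psi|_{0,11}\lea\e_1^2\kappa^{-1/4}t^{-11/4}.
\]
Set $\Phi=t^{3/2}f$ and $\zeta=1-\kappa^{-1}H^{\alpha\beta}\nu_\alpha\nu_\beta$,
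so that $\zeta\approx1$. The equation for $f$ becomes
\[
\zeta\Phi''+\kappa\mu\Phi=\mathcal F,\qquad
|\mathcal F|\lea t^{-1/2}|Z^{\le2}f|+\e_1\kappa^{-1}t^{-5/4}.
\]

\step2 By \eqref{B1} and $H^1\subset L^4$, we have $\|Z^{\le2}f\|_4\lea\e_1$.
Since $dx=t^3dv$, it follows that
\begin{equation}\label{Fint}
\|\kappa^{-1/2}\mathcal F\|_{L^4_v(\kappa\ge t^{-1/10})}\lea\e_1t^{-11/10}.
\end{equation}
Let $Y=\mu\Phi^2+\kappa^{-1}\zeta(\Phi')^2$. Then
\[
|Y'|\les\kappa^{-1/2}|\mathcal F|\,Y^{1/2}+(|\mu'|+|\zeta'|)\,Y .
\]
By \eqref{W2}, $|\mu'|+|\zeta'|\les\kappa^{-1}|\p H|\lea\e_1t^{-9/8}$, which is
integrable in time.

Each ray enters our region at time $t_0(v)=\kappa^{-10}$. We have
$f'=\kappa f_t+O(t^{-1}|Zf|)$. So \eqref{K1} and \eqref{K2} give
\[
Y^{1/2}(t_0,v)\les\e_1t_0^{C\theta}\le\e_1\kappa^{-1/100},
\]
and the right side is $O(\e_1)$ in $L^4(|v|<1)$. Gronwall's inequality on each
ray, Minkowski's inequality and \eqref{Fint} now give
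$\|\Phi\|_{L^4_v(\kappa\ge t^{-1/10})}\les\e_1$. This is the desired bound.
\end{proof}

\subsection{The energy of the Klein-Gordon field}
We apply Lemma \ref{energy} with $W=1$, and use \eqref{comK} and
Proposition \ref{decomp}. For $n\le2$ and $k\le N_n$ we obtain
\begin{equation}\label{Ken}
\big\||D\psi|_{n,k}(T)\big\|_2\les\e+\sum_{1\le j\le n}\int_0^T
\big\||H|_{j,0}|\psi|_{n-j,k+2}\big\|_2\,dt .
\end{equation}

\begin{proposition}\label{KGen}
The bounds on $\psi$ in \eqref{B1} and \eqref{B2} hold with $C\e$ in place of
$\e_1$. Moreover $\|U_M\|_{\dot H^{-1/2}}\les\e_1^2\jt^b$ for $|I|\le2$.
\end{proposition}

\begin{proof}
\step1 We begin with \eqref{B1}. The sum in \eqref{Ken} is empty for $n=0$. For
$j=1$, by \eqref{B3} and \eqref{B1}, the integrand is
$O(\e_1^2\jt^{-1+(1+3^{n-1})\theta})$. For $j=2$, by the $L^3$ bound in
\eqref{trace} and by \eqref{K3}, it is $O(\e_1^2\jt^{-1+b+5\theta})$. Both bounds
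are sufficient.

\step2 Let $e_1=3a$ and $e_2=b$. Let $\phi=Z^IH$ with $|I|\le n$, where
$n\in\{1,2\}$. We claim that
\begin{equation}\label{M}
\|M\|_{4/3}\les\e_1^2\jt^{-3/4+e_n}.
\end{equation}
If one factor of $M$ carries no vector-field, this follows from
Proposition \ref{sharp} and \eqref{B2}. Otherwise $n=2$, and \eqref{K3} and
\eqref{B2} give
\[
\big\||\psi|_{1,1}\big\|_{8/3}^2
\le\big\||\psi|_{1,1}\big\|_6^{3/4}\big\||\psi|_{1,1}\big\|_2^{5/4}
\les\e_1^2\jt^{-3/4+3\theta/4+6a}.
\]
Since $3\theta/4+6a<b$, the claim follows.

Thus $\|M\|_{L^{4/3}([0,T]\times\R^3)}\les\e_1^2T^{e_n}$. By \eqref{str}, this
gives the bound on $U_M$. Using also \eqref{str2}, Lemma \ref{low}, and
$2a+2\delta+\gamma\le3a$, we obtain
\begin{equation}\label{L4}
\|\phi-\phi_G\|_{4,T}\les\e T^{-1/4+e_n}.
\end{equation}

\step3 We return to \eqref{Ken}, with $(n,k)=(1,8)$ or $(n,k)=(2,3)$. For the
term $j=n$ we use \eqref{L4} and Proposition \ref{sharp} for $\phi-\phi_G$, and
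\eqref{L1} and \eqref{K2} for $\phi_G$. This gives
\[
\int_{\IT}\big\|\phi\,|\psi|_{0,10}\big\|_2\,dt
\les\e\e_1T^{e_n}+\e_1^3T^{-1/2+C\theta}.
\]

It remains to treat $n=2$, $j=1$. Let $\phi=Z^IH$ with $|I|\le1$. By \eqref{B3},
on $\IT$,
\[
|\phi|\les|\phi-\phi_G|+\big(\e_1T^{-1+\theta}|\phi_G|\big)^{1/2}.
\]
So \eqref{L4} and \eqref{L1} give $\|\phi\|_{4,T}\les\e_1T^{-1/4+3a}$.
Interpolating with \eqref{B3}, we obtain
\[
\|\phi\|_{6,T}\les\e_1T^{-1/2+\theta/3+2a}.
\]
On the other hand, by \eqref{GN} with $j=4$, \eqref{K3} and \eqref{B2},
\[
\big\||\psi|_{1,5}\big\|_{3,T}
\les\big\||\psi|_{1,1}\big\|_{6,T}^{1/2}\big\||\psi|_{1,9}\big\|_{2,T}^{1/2}
\les\e_1T^{-1/2+\theta/2+3a}.
\]
The contribution of $\IT$ is therefore $O(\e_1^2T^{5\theta/6+5a})$. Since
$5\theta/6+5a=1875\delta<b$, the proof is complete.
\end{proof}

\subsection{Completion of the bootstrap}

\begin{proof}[Proof of Proposition \ref{boot}]
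By Propositions \ref{Hen} and \ref{KGen}, it remains to improve the
$\dot H^{-s}$ bound in \eqref{B2}, and the bound \eqref{B3}.

\step1 Let $\phi=Z^IH$ with $|I|\le2$, and split $U$ at frequency
$\lambda=\jt^{-\theta}$. Proposition \ref{Hen} gives $\|U\|_2\les\e\jt^a$. So the
high frequencies contribute $O(\e\lambda^{-s}\jt^a)$ to $\|U\|_{\dot H^{-s}}$.

At low frequencies, $U_G$ contributes $O(\e_1^2\lambda^{1-s}\jt^{\theta+a})$. The
terms $U_0$, $U_R$ and $U_M$ contribute $O(\e\jt^b)$, by Lemma \ref{low} and
Proposition \ref{KGen}. Since $s\theta+a<b$ and $\|G\|_{\dot H^{-s}}\les\e$, we
conclude that
\begin{equation}\label{lowimp}
\|\p\phi\|_{\dot H^{-s}}\les\e\jt^b .
\end{equation}

\step2 The improved bounds and the Sobolev embedding give
\begin{equation}\label{triv}
|u|_{0,18}+|H|_{1,0}\les\e\tau^{9\theta}.
\end{equation}
By \eqref{K2} and \eqref{W2}, we have
$|\psi|_{0,18}+\one_{r\le t/2}|\p H|_{0,17}\les\e_1\tau^{-6/5}$. For $r\ge t/2$,
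we use \eqref{sph1}, \eqref{trace}, \eqref{lowimp} and Proposition \ref{Hen},
and obtain
\[
|\p H|_{0,17}+|H|_{1,0}\les\e\tau^{-1+b+2\delta}.
\]

\step3 Finally, let $f=Z^IH$ with $|I|\le1$, and let $t\ge1$. In
$B=\{r\le3t/4\}$,
\[
|\Box f|\les|H|_{1,0}|\p^2H|_{1,0}+|\p H||\p H|_{1,0}+|\psi|_{0,1}|\psi|_{1,1}.
\]
We estimate the three terms in $L^2(B)$. The first is $\lea\e_1^2t^{-2}$, by
\eqref{B3} and \eqref{W1}. For the second, \eqref{W1} and \eqref{W2} give
\[
\|\p H\|_{L^3(B)}\lea\e_1t^{-7/12},\qquad
\big\||\p H|_{1,0}\big\|_{L^6(B)}\lea\e_1t^{-1}.
\]
For the third we use $L^4\times L^4$. By Proposition \ref{sharp}, \eqref{K3} and
\eqref{B2}, it is $O(\e_1^2t^{-3/2+3\theta/4+3a})$.

Thus $\|\Box f\|_{L^2(B)}\les\e_1^2t^{-3/2+b}$. Lemma \ref{inner} and
\eqref{lowimp} give $|f|\les\e t^{-1+b+\gamma}$ for $r\le t/2$.

Since $b+2\delta<\theta$, we have shown that
\[
|u|_{0,18}+|H|_{1,0}\les\e\tau^{-1+\theta}+\e_1\tau^{-6/5}.
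\]
If $A$ is large, this improves \eqref{B3} for $\tau$ larger than an absolute
constant. For the remaining values of $\tau$ we use \eqref{triv}.
\end{proof}

\section{Proof of the main theorem}\label{S6}

\subsection{Global regularity}
The standard local theory \cite{CB} gives a unique solution of
\eqref{red}--\eqref{data} on $[0,1]$, with $\mathbf\Gamma=0$. The solution
continues as long as $H$ is small and $\|\p^{\le N_0}Du\|_2$ is bounded. We check
that the norms in Proposition \ref{boot} are finite, continuous in time, and
$O(\e)$ on $[0,1]$.

\step1 On bounded time intervals, the $L^2$ norms in \eqref{B1} and \eqref{B2}
are controlled by the quantities
\[
\mathcal Q_n=\|\jx^n\p^{n}\p^{\le N_n}\p H\|_2+\|\jx^n\p^{\le N_n+n}D\psi\|_2,
\qquad n\le2 .
\]

Consider a product of at least two factors $\p^iH$, with at least $n+1$
derivatives in total and within the orders allowed by $\mathcal Q_n$. After
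multiplication by $\jx^n$ it belongs to $L^{3/2}\cap L^2\subset\dot H^{-s}$.
Indeed, the factor with the largest order $i$ is in $L^2$ with weight
$\jx^{\min(n,i-1)}$. The other factors are in $L^6\cap L^\infty$. If $i\le n$,
each of the other differentiated factors absorbs one further power of $\jx$, by
$\mathcal Q_1$ and the Sobolev inequality, and there are enough of them. In
products that contain $\psi$, the weight is placed on a factor $\psi$.

\step2 Take $|\beta'|=|\beta|\le n$. On the Fourier side,
$x^{\beta'}\p_x^\beta$ commutes with homogeneous multipliers up to terms of the
same kind. So \eqref{small} implies
\[
\big\|x^{\beta'}\p_x^\beta(\nabla\bar g,\bar k)\big\|_{\dot H^{-s}\cap H^{N_n}}
\les\e .
\]
At $t=0$ we eliminate higher time derivatives by means of \eqref{data} and
\eqref{sys}. The linear terms are bounded by the last display and by
\eqref{small}, and the nonlinear terms are covered by Step 1. Thus
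$\mathcal Q_n(0)\les\e$. At $t=0$, $\p Z^IH$ is a combination of terms
$x^{\beta'}\p^\beta\p H$ with $|\beta'|=|\beta|\le2$, so \eqref{B0} holds as
well.

\step3 The usual energy estimate with weight $\min(\jx,R)^n$, $R\to\infty$,
propagates $\mathcal Q_1$ and then $\mathcal Q_2$ over the interval of existence.
Indeed, by Step 1 the sources are linear in the norm being estimated. Step 1 also
shows that $\Box Z^IH$ is locally bounded in time with values in $\dot H^{-s}$.
Therefore $\p Z^IH$ is continuous with values in $\dot H^{-s}$. By \eqref{sph1}
and \eqref{trace}, the left side of \eqref{B3} is $O(r^{-1+2\delta})$, locally
uniformly in time. Its supremum with weight $\tau^{1-\theta}$ is therefore
continuous. All of these bounds are $O(\e)$ on $[0,1]$.

Proposition \ref{boot} and a continuity argument now show that the solution is
global and satisfies \eqref{B1}--\eqref{B3} for all $t\ge0$. Part (i) of
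Theorem \ref{main} follows from \eqref{B3} and \eqref{K2}.

\subsection{Null and timelike geodesics}
Since $\mathbf\Gamma=0$, the pair $(g,\psi)$ solves \eqref{EKG}. For $t>0$ we
have $\bar\p_j=t^{-1}K_j-(q/t)\omega_j\p_t$. So \eqref{B3} and \eqref{W2} give
\begin{equation}\label{geo}
|H|\lea\e\tau^{-1},\qquad|\p H|\lea\e\tau^{-1}\jq^{-1/4},\qquad
|\bar\p H|\lea\e\tau^{-5/4}.
\end{equation}

Consider a future directed causal geodesic. Let a dot denote the derivative in
the affine parameter, and set $v=dx/dt$ and
$p_\alpha=g_{\alpha\beta}\dot x^\beta$. Then
\[
|v|^2\le1+C|H|,\qquad \dot t\approx|p_0|,\qquad
p/|p_0|=L+(0,v-\omega)+O(|H|),
\]
where $L=(-1,\omega)$ is viewed as a covector. The geodesic equation gives
\[
\dot p_0=-\tfrac12\p_tg^{\alpha\beta}p_\alpha p_\beta,\qquad
\p_tg^{\alpha\beta}=\mu^{-1}\p_tH^{\alpha\beta}-(\p_t\log\mu)\,g^{\alpha\beta}.
\]
We use \eqref{alg1} and the identity $-2\,dq/dt=|v-\omega|^2+1-|v|^2$ to obtain
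\begin{align*}
\Big|\frac d{dt}\log|p_0|\Big|
&\les|\bar\p H|+|\p H|\big(|v-\omega|^2+\big|1-|v|^2\big|+|H|\big)\\
&\les|\bar\p H|+|\p H|\Big(-\frac{dq}{dt}+C|H|\Big).
\end{align*}
For $C$ large the last bracket is nonnegative and bounded.

We integrate over $\IT$ and use \eqref{geo}. The times at which $|q|\ge T^{1/2}$
contribute $\lea T^{-1/8}$. The integral of $dq/dt$ over the remaining times is
an increment of the function $q$ truncated to $[-T^{1/2},T^{1/2}]$. So these
times contribute $\lea T^{-1}T^{1/2}+T^{-1/4}$.

Summing over dyadic intervals, we see that $\log|p_0|$ is bounded. Hence the
geodesic reaches every slice $\{t=\mathrm{const}\}$ to its future, and $\dot t$
stays bounded. Its affine parameter therefore tends to infinity. This completes
the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in
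two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{Bi} L. Bieri, An extension of the stability theorem of the Minkowski
space in general relativity, \emph{J. Differential Geom.} 86 (2010), 17--70.

\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein
Equations}, Oxford University Press, 2009.

\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The Global Nonlinear
Stability of the Minkowski Space}, Princeton University Press, 1993.

\bibitem{Gh} S. Ghanem, Decoupled energy estimates for tensorial non-linear wave
equations and applications, arXiv:2603.00799.

\bibitem{HV} P. Hintz and A. Vasy, Stability of Minkowski space and
polyhomogeneity of the metric, \emph{Ann. PDE} 6 (2020).

\bibitem{IS} M. Ifrim and A. Stingo, Almost global well-posedness for
quasilinear strongly coupled wave-Klein-Gordon systems in two space dimensions,
arXiv:1910.12673.

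\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{The Einstein-Klein-Gordon
Coupled System: Global Stability of the Minkowski Solution}, Ann. of Math.
Stud. 213, Princeton University Press, 2022; arXiv:1911.10652.

\bibitem{Ke} J. Keir, The weak null condition and global existence using the
$p$-weighted energy method, arXiv:1808.09982.

\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to
nonlinear Klein-Gordon equations in four space-time dimensions,
\emph{Comm. Pure Appl. Math.} 38 (1985), 631--641.

\bibitem{KS} S. Klainerman and T. C. Sideris, On almost global existence for
nonrelativistic wave equations in 3D, \emph{Comm. Pure Appl. Math.} 49 (1996),
307--321.

\bibitem{LM1} P. G. LeFloch and Y. Ma, \emph{The Global Nonlinear Stability of
Minkowski Space for Self-Gravitating Massive Fields}, World Scientific, 2018;
arXiv:1511.03324.

\bibitem{LM2} P. G. LeFloch and Y. Ma, Nonlinear stability of self-gravitating
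massive fields, \emph{Ann. PDE} 10 (2024); arXiv:1712.10045.

\bibitem{LR1} H. Lindblad and I. Rodnianski, Global existence for the Einstein
vacuum equations in wave coordinates, \emph{Comm. Math. Phys.} 256 (2005),
43--110.

\bibitem{LR2} H. Lindblad and I. Rodnianski, The global stability of Minkowski
space-time in harmonic gauge, \emph{Ann. of Math.} 171 (2010), 1401--1477.

\bibitem{LT} H. Lindblad and M. Taylor, Global stability of Minkowski space for
the Einstein-Vlasov system in the harmonic gauge,
\emph{Arch. Ration. Mech. Anal.} 235 (2020), 517--633.

\bibitem{LO} J. Luk and S.-J. Oh, Global nonlinear stability of large dispersive
solutions to the Einstein equations, \emph{Ann. Henri Poincar\'e} 23 (2022);
arXiv:2108.13379.

\bibitem{LOW} J. Luk, S.-J. Oh and C. Warnick, Stability of the Minkowski
spacetime in Newman--Unti gauge, arXiv:2606.31090.

\bibitem{Sh} D. Shen, Global stability of Minkowski spacetime with borderline
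decay, arXiv:2611.36865.

\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic
surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44
(1977), 705--714.

\bibitem{Wa} Q. Wang, An intrinsic hyperboloid approach for Einstein
Klein-Gordon equations, \emph{J. Differential Geom.} 115 (2020), 27--109.

\end{thebibliography}
\end{document}
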